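\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\OM}[1]{\mathrm{OM}_{#1}}
\newcommand{\SOM}[1]{\mathrm{SOM}_{#1}}
\newcommand{\OMk}[1]{\mathrm{OM}_{#1}^{\leq k}}
\newcommand{\SOMk}[1]{\mathrm{SOM}_{#1}^{\leq k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}
\title{Finiteness for the $k$-factor model\\ via transversals of planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

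\begin{abstract}
Draisma proved that membership of the Zariski closure of the Gaussian
$k$-factor model can be tested on principal submatrices whose size depends
only on $k$. The known proofs use Noetherianity up to symmetry and do not
say what that size is. We give a short proof that uses only linear algebra
and the completeness of the projective line. It works over every field and
gives the size $2k+2$, which is optimal. We also condense the proof of the
companion theorem on chirality varieties.
\end{abstract}

\maketitle

\section{Results}

\subsection*{The $k$-factor model}
A covariance matrix belongs to the $k$-factor model if it is the sum of a
positive definite diagonal matrix and a positive semidefinite matrix of
rank at most $k$. The polynomial equations of this model constrain only the
off-diagonal entries. Drton, Sturmfels, and Sullivant asked whether
these equations all come from principal submatrices of bounded size
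\cite[Question 29]{DSS}, and the main theorem of \cite{Draisma} gives a
positive answer at the level of sets. Our aim is to prove that theorem
directly.

We follow the notation of \cite{Draisma}. Fix a field $K$ and a natural
number $k$, and put $[n]:=\{1,\ldots,n\}$. Let $\OM{n}$ be the affine space
of \emph{off-diagonal matrices} $y=(y_{ij})$, with $i \neq j$ in $[n]$, and
let $\SOM{n}$ be the subspace of symmetric ones. Erasing the diagonal maps
the variety of $n \times n$-matrices of rank at most $k$ into $\OM{n}$. The
scheme-theoretic image of this map is $\OMk{n}$; its ideal is obtained by
eliminating the diagonal variables. Starting from symmetric matrices one
obtains $\SOMk{n} \subseteq \SOM{n}$ in the same way. A real symmetric matrix
lies in the Zariski closure of the model exactly when its off-diagonal part
lies in $\SOMk{n}(\RR)$. For $I \subseteq [n]$, the principal submatrix of
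$y$ indexed by $I$ is denoted $y[I]$.

\begin{thm}[Main theorem] \label{thm:Factor}
Put $N:=2k+2$. For every field $K$ and every $n \geq N$,
\begin{align*}
\OMk{n}(K)&=\{y \in \OM{n}(K) \mid y[I] \in \OMk{N}(K)
 \text{ whenever } |I|=N\},\\
\SOMk{n}(K)&=\{y \in \SOM{n}(K) \mid y[I] \in \SOMk{N}(K)
 \text{ whenever } |I|=N\}.
\end{align*}
\end{thm}

In \cite{Draisma} these equalities are proved with unspecified numbers
$N_0$ and $N_1$ in place of $N$, and they were later derived again from a
general theorem on image closures \cite{DEFM}. Both arguments pass through
an induction on rank and the Noetherianity, up to symmetry, of a polynomial
ring in infinitely many variables. We need neither.

The number $2k+2$ has appeared before. It occurs in
\cite[Proposition 30]{DSS} under a non-vanishing hypothesis on minors.
For $k=2$, Brouwer and Draisma showed by a computer calculation that size
$6$ suffices even for the ideal of the model \cite{BD}. Drton and Xiao
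conjectured that $2k+2$ is the right size for the model itself,
inequalities included, and proved this for $k \leq 2$ \cite{DX}. Theorem
\ref{thm:Factor} is the analogue of their conjecture for the Zariski
closure. Their example also shows that $N$ cannot be lowered.

\begin{ex}
Let $y \in \SOM{2k+2}(K)$ be the adjacency matrix of $k+1$ disjoint edges.
It has a non-zero $(k+1)\times(k+1)$-minor avoiding the diagonal, so
$y \notin \OMk{2k+2}(K)$. Deleting any vertex leaves $k$ edges and an
isolated vertex. Putting $1$ on the diagonal at the ends of these edges,
and $0$ at the isolated vertex, gives a symmetric matrix of rank $k$.
\end{ex}

\subsection*{Chirality varieties}
The paper \cite{Draisma} contains a second finiteness theorem, independent
of the first. For $n \geq k \geq 1$ let $T_n$ be the polynomial ring over
$K$ in variables $y_J$, one for each $k$-subset $J$ of $[n]$. The ideal
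$\fp_n$ of the \emph{chirality variety} is the kernel of
\[ T_n \to K[x_1,\ldots,x_n], \qquad
y_J \mapsto \prod_{i,j \in J,\ i<j}(x_i-x_j). \]
An increasing injection $\iota:[m] \to [n]$ relabels the variables and
maps $\fp_m$ into $\fp_n$.

\begin{thm}[\cite{Draisma}] \label{thm:Chirality}
Let $K$ have characteristic zero. There is a number $N_2=N_2(k)$ such that
for $n \geq N_2$ the ideal $\fp_n$ is generated by the sets
$\iota\fp_{N_2}$, where $\iota$ runs over the increasing injections
$[N_2] \to [n]$.
\end{thm}

For this theorem we claim no new idea and obtain no explicit bound. We
include a proof because the original one becomes much shorter when it is
carried out at finite $n$, without limit schemes or symmetric group actions.

\subsection*{Preview}
Section \ref{sec:Planes} shows that a minimal family of planes not all met
by any $k$-dimensional subspace spans at most $2k+2$ dimensions. Section
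\ref{sec:Closure} attaches a plane to each non-zero row of an off-diagonal
matrix, and shows that the matrix lies in $\OMk{n}$ exactly when some
subspace of dimension at most $k$ meets all these planes. Section
\ref{sec:Proofs} combines the two facts into a proof of Theorem
\ref{thm:Factor}, and then treats Theorem \ref{thm:Chirality}.

\section{Transversals of planes} \label{sec:Planes}

A \emph{plane} is a two-dimensional linear subspace of a finite-dimensional
vector space. Two subspaces \emph{meet} if they share a non-zero vector.

\begin{de}
A \emph{transversal} of a finite family of planes is a subspace that meets
each of them. The least dimension of a transversal is the
\emph{transversal number} of the family. The family is \emph{critical} if
omitting any one member lowers this number.
\end{de}

For coordinate planes, viewed as the edges of a graph, the following lemma
is the theorem of Erd\H{o}s and Gallai on graphs that are critical for
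vertex covers \cite{EG}. Our proof is Hajnal's argument on unions and
intersections of maximum cliques \cite{Hajnal}, rewritten for subspaces.
Linear versions of such covering problems go back to Lov\'asz
\cite{Lovasz}, and we claim no priority for the lemma itself.

\begin{lm} \label{lm:Critical}
A critical family of planes with transversal number $t$ spans a space of
dimension at most $2t$.
\end{lm}

\begin{proof}
Let $v$ be a non-zero vector in one of the planes. The other planes have a
transversal of dimension less than $t$, and adjoining $v$ to it gives a
transversal of the whole family, necessarily of dimension $t$. Hence there
are finitely many $t$-dimensional transversals whose sum contains all the
planes. It therefore suffices to prove that any $t$-dimensional
transversals $W_1,\ldots,W_j$ satisfy
\begin{equation} \label{eq:Hajnal}
\dim(W_1 \cap \cdots \cap W_j)+\dim(W_1+\cdots+W_j) \leq 2t.
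\end{equation}

This is clear for $j=1$. Assume it for $W_1,\ldots,W_j$, write $X$ for
their intersection and $Y$ for their sum, and let $W$ be one more
$t$-dimensional transversal. Then
\[ W':=X+(Y \cap W) \]
is a transversal. Indeed, given a plane $L$ of the family, choose non-zero
vectors $v_a \in L \cap W_a$ for $a=1,\ldots,j$. If they are all
proportional, then $L$ meets $X$. Otherwise they span $L$, so that
$L \subseteq Y$, and $L$ meets $Y \cap W$ because it meets $W$.

Thus $\dim W' \geq t=\dim W$. Since $X \subseteq Y$, we have
\begin{align*}
\dim(X \cap W)&=\dim X+\dim(Y \cap W)-\dim W',\\
\dim(Y+W)&=\dim Y-\dim(Y \cap W)+\dim W.
\end{align*}
Adding these gives $\dim(X \cap W)+\dim(Y+W) \leq \dim X+\dim Y \leq 2t$,
which is \eqref{eq:Hajnal} for $W_1,\ldots,W_j,W$.
\end{proof}

\section{Limits of matrices of low rank} \label{sec:Closure}

In this section $K$ is algebraically closed. Then $\OMk{n}(K)$ is the
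Zariski closure of the set of off-diagonal parts of matrices of rank at
most $k$, and $\SOMk{n}(K)$ is the corresponding closure for symmetric
matrices. Let $e_1,\ldots,e_n$ be the standard basis of $K^n$.

\begin{de}
For $y \in \OM{n}(K)$ let $y_i:=\sum_{j \neq i} y_{ij}e_j$ be its $i$-th
row. The \emph{planes of $y$} are the spaces $L_i:=\langle e_i,y_i\rangle$
for those $i$ with $y_i \neq 0$. Their transversal number is denoted
$\tau(y)$.
\end{de}

Choosing the $i$-th diagonal entry amounts to choosing a line in $L_i$
other than $Ke_i$. The missing line $Ke_i$ stands for an infinite diagonal
entry.

\begin{ex}
Let $y \in \SOM{3}(K)$ have $y_{12}=y_{13}=1$ and $y_{23}=0$. No choice of
diagonal gives rank $1$, but $y$ is the limit at $s=0$ of the off-diagonal
part of $vv^T$, where $v=(s^{-1},s,s)^T$. The first diagonal entry becomes
infinite, and accordingly $Ke_1$ is a transversal of the planes of $y$.
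\end{ex}

\begin{prop} \label{prop:Closure}
A point $y \in \OM{n}(K)$ lies in $\OMk{n}(K)$ if and only if
$\tau(y) \leq k$. If $y$ is symmetric, then these conditions are also
equivalent to $y \in \SOMk{n}(K)$.
\end{prop}

\begin{proof}
Let $Z \subseteq \OM{n} \times (\PP^1)^n$ consist of the points
$(y,(a_1:b_1),\ldots,(a_n:b_n))$ for which the matrix with rows
$a_iy_i+b_ie_i$ has rank at most $k$. This set is defined by minors, so it
is closed. As $(\PP^1)^n$ is complete, the image of $Z$ in $\OM{n}$ is
closed as well. Taking all $a_i=1$ shows that the image contains the
off-diagonal part of every matrix of rank at most $k$. Hence every
$y \in \OMk{n}(K)$ lifts to a point of $Z$. The vectors $a_iy_i+b_ie_i$ at
that point span a transversal of dimension at most $k$, so $\tau(y) \leq k$.

Conversely, let $W$ be a transversal of the planes of $y$ with
$\dim W \leq k$. Put $U:=\{i \mid e_i \in W\}$ and $V:=[n] \setminus U$.
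For each $i \in V$ there is a $d_i \in K$ with $y_i+d_ie_i \in W$; if
$y_i=0$ we take $d_i=0$. Fill the diagonal of $y$ with $d_i$ for $i \in V$
and with $0$ for $i \in U$, and write the result in blocks indexed by $U$
and $V$ as
\[ \begin{bmatrix} A & B\\ C & D \end{bmatrix}. \]
The rows of $D$ lie in the image of $W$ under the projection $K^n \to K^V$.
The kernel $K^U$ of this projection is contained in $W$, so
$\rk D \leq k-|U|$. For all but finitely many $s \in K$ we may form
\[ M_s:=\begin{bmatrix} A+s^{-1}\one & B\\
 C & D+sC(\one+sA)^{-1}B \end{bmatrix}, \]
where $\one$ is the identity matrix. The upper left block is invertible
with Schur complement $D$, so $\rk M_s=|U|+\rk D \leq k$. The off-diagonal
part of $M_s$ is a rational function of $s$ that is regular at $s=0$ and
takes the value $y$ there. Therefore $y \in \OMk{n}(K)$.

If $y$ is symmetric, then so is $M_s$, and we obtain $y \in \SOMk{n}(K)$.
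The inclusion $\SOMk{n}(K) \subseteq \OMk{n}(K)$ gives the remaining
implication.
\end{proof}

\section{Proofs of the theorems} \label{sec:Proofs}

\subsection*{The $k$-factor model}

\begin{proof}[Proof of Theorem \ref{thm:Factor}]
Elimination of variables commutes with field extension, so whether a given
$y$ lies in $\OMk{n}$ or $\SOMk{n}$ can be decided over the algebraic
closure of $K$. We may thus assume that $K$ is algebraically closed. The
inclusions $\subseteq$ hold because passing to a principal submatrix does
not increase the rank. By Proposition \ref{prop:Closure}, both reverse
inclusions follow from this claim: if $\tau(y)>k$, then $\tau(y[I])>k$ for
some $I$ of size $2k+2$.

Choose an inclusion-minimal set $R$ of indices of non-zero rows such that
the planes $(L_i)_{i \in R}$ have transversal number greater than $k$.
Omitting a plane lowers the transversal number by at most one, so this
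family is critical with transversal number $k+1$. By Lemma
\ref{lm:Critical} its span $E$ has dimension at most $2k+2$.

The coordinate functions indexed by $R$ are linearly independent on $E$,
because $e_i \in E$ for $i \in R$. Extend them by further coordinate
functions to a basis of $E^*$, and add arbitrary indices if necessary. This
gives a set $I \supseteq R$ of size $2k+2$ for which the projection
$p:K^n \to K^I$ is injective on $E$. For $i \in R$, the image $p(L_i)$ is
the $i$-th plane of $y[I]$. So if $W$ is a transversal of the planes of
$y[I]$, then $E \cap p^{-1}(W)$ is a transversal of $(L_i)_{i \in R}$, and
\[ \dim W \geq \dim (E \cap p^{-1}(W)) > k. \qedhere \]
\end{proof}

\subsection*{Chirality varieties}
The proof below joins the Gr\"obner basis argument of \cite{AH,HS}, which
goes back to Cohen, with the use of the Reynolds operator in
\cite{Draisma}, credited there to Kuttler. Put
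$B_n:=K[x_{ij} \mid i \in [k],\ j \in [n]]$, and let $\phi:T_n \to B_n$
send $y_J$ to the maximal minor of $(x_{ij})$ with column set $J$. We use
two classical results.
\begin{enumerate}
\item[(a)] The kernel of $\phi$ is generated by the Pl\"ucker relations,
each of which involves at most $2k$ indices. In characteristic zero the
image of $\phi$ is the ring of $\SL_k$-invariants, so the Reynolds operator
is an $(\im \phi)$-linear projection $\rho:B_n \to \im \phi$ \cite{DK,Weyl}.
\item[(b)] For words over the alphabet $\NN^k$, write
$u_1 \ldots u_m \preceq v_1 \ldots v_n$ if some increasing injection
$\iota:[m] \to [n]$ satisfies $u_j \leq v_{\iota(j)}$ coordinatewise for
all $j$. By Higman's lemma \cite{Higman}, every set $S$ of words has a
finite subset $S_0$ such that each word in $S$ is $\succeq$ some word
in $S_0$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:Chirality}]
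Put $Q_n:=\phi(\fp_n)B_n$. Increasing injections $\iota:[m] \to [n]$ act on
column indices and commute with $\phi$, so $\iota Q_m \subseteq Q_n$. They
also preserve the lexicographic monomial order in which the variables
$x_{ij}$ are ranked first by $j$ and then by $i$. Read a monomial of $B_n$
as the word of length $n$ formed by the columns of its exponent matrix.
Apply (b) to the leading monomials of the non-zero elements of all $Q_n$,
and let $N_2 \geq 2k$ bound the lengths of the words in $S_0$.

Fix $n \geq N_2$, and let $\fq \subseteq \fp_n$ be the ideal generated by
the sets $\iota\fp_{N_2}$. It contains $\iota\fp_m$ for all
$k \leq m \leq N_2$ and all increasing $\iota:[m] \to [n]$, since such an
$\iota$ factors through $[N_2]$. By the choice of $N_2$, each leading
monomial of $Q_n$ is divisible by that of some $\iota g$ with $g \in Q_m$
and $m \leq N_2$. These elements $\iota g$ therefore form a Gr\"obner basis
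of $Q_n$, whence $Q_n=\phi(\fq)B_n$.

Given $f \in \fp_n$, write $\phi(f)=\sum_a \phi(f_a)h_a$ with $f_a \in \fq$
and $h_a \in B_n$. Applying $\rho$ yields
$\phi(f)=\sum_a \phi(f_a)\rho(h_a) \in \phi(\fq)$, so
$f \in \fq+\ker \phi$. Finally, the products defining $\fp_n$ are the
maximal minors of the Vandermonde matrix $(x_j^{k-i})_{i,j}$ and hence
satisfy the Pl\"ucker relations. As $N_2 \geq 2k$, part (a) gives
$\ker \phi \subseteq \fq$. Thus $f \in \fq$.
\end{proof}

\section{Remarks}

\begin{enumerate}
\item The same argument applies to exact completion over any field $K$.
Require a transversal to contain a vector of $L_i \setminus Ke_i$ for each
plane $L_i$. These vectors span $L_i$, so the proofs of Lemma
\ref{lm:Critical} and of the claim in the proof of Theorem
\ref{thm:Factor} go through, and Proposition \ref{prop:Closure} is not
needed. Hence for $n \geq 2k+2$ the diagonal of $y \in \OM{n}(K)$ can be
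filled in to give rank at most $k$ if and only if this can be done for
every principal submatrix of size $2k+2$. In particular, a minimal
forbidden induced subgraph for minimum rank at most $k$ over $\FF_2$ has at
most $2k+2$ vertices. For $k=3$ this is due to Barrett, Grout, and Loewy
\cite{BGL}.

\item Like the theorem in \cite{Draisma}, Theorem \ref{thm:Factor} is a
statement about the points of the Zariski closure. It does not show that
the ideal of $\SOMk{n}$ is generated by equations of principal submatrices
of bounded size, and it does not address the positivity conditions in the
conjecture of Drton and Xiao.
\end{enumerate}

\end{document}
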